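# A short proof that some arithmetic Kleinian groups are absolutely profinitely rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridson, McReynolds, Reid and Spitler proved that certain arithmetic lattices in $\mathrm{PSL}_2(\mathbb C)$ are determined, among all finitely generated residually finite groups, by their finite quotients. We give a short proof covering both their non-uniform examples and the Weeks manifold. It uses no computer calculation, no fibration over the circle, and none of the theorems of Agol, Wise or Liu.

## 1. Introduction

A finitely generated residually finite group is *absolutely profinitely rigid* if every finitely generated residually finite group with the same finite quotients is isomorphic to it. Put
$$O=\mathbb Z[\omega]\quad(\omega^2+\omega+1=0),\qquad \Gamma=\mathrm{PSL}_2(O).$$
Let $\Gamma^*<\mathrm{Isom}(\mathbb H^3)$ be generated by $\mathrm{PGL}_2(O)$ and complex conjugation.

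**Theorem** (Bridson–McReynolds–Reid–Spitler [1]). *There exist arithmetic lattices in $\mathrm{PSL}_2(\mathbb C)$, both uniform and non-uniform, that are absolutely profinitely rigid. More precisely, the following groups are absolutely profinitely rigid:*

- **(a)** *the Bianchi group $\Gamma$;*
- **(b)** *all five groups $E$ with $\Gamma\le E\le\Gamma^*$, including $\mathrm{PGL}_2(O)$, the non-uniform lattice of least covolume in $\mathrm{PSL}_2(\mathbb C)$;*
- **(c)** *the fundamental group $\Gamma_W$ of the Weeks manifold.*

### Earlier proofs

Given a group $\Delta$ with the same profinite completion as the lattice, the proof in [1] constructs a homomorphism from $\Delta$ to the lattice and then shows that it is onto. For $\Gamma$, the first stage uses property FA, Weisfeiler's strong approximation theorem, and the Paoluzzi–Zimmermann classification of quotients $\mathrm{PSL}_2(\mathbb F_q)$. The second stage uses explicit fibred covers and Magma enumerations of subgroups, reaching index 60 in $\Gamma$ and index 24 in $\Gamma_W$.

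Bridson and Reid [2] streamlined the second stage. They proved that every proper finite-index subgroup of a Kleinian lattice has a finite quotient that the lattice does not have. Their proof rests on the virtual fibering theorem and on Liu's theorem [5] that hyperbolic 3-manifolds are determined up to finite ambiguity by their profinite completions. I know of no simpler proof than these two. Xu's recent theorem [14], that lattices in $\mathrm{PSL}_2(\mathbb C)$ are profinitely rigid among themselves, does not apply to an arbitrary $\Delta$.

### What is new

The theorem is that of [1]. The contribution here is the proof, and chiefly the step from finite index to index one.

- For $\Gamma$, a proper finite-index image would produce a non-trivial normal subgroup of $\widehat\Gamma$ whose order is prime to some prime $\ell$. Such a subgroup acts trivially on the homology of all finite regular covers, and a look at two cusps shows that it is trivial (Lemmas 5 and 6).
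- For $\Gamma_W$, a proper finite-index image is excluded by counting cohomology classes with Poincaré duality (§6).
- The special facts needed about $\Gamma$ reduce to a calculation with three matrices and a list of five cosets (§2).
- The homomorphism comes from a single ring with an integer-valued trace (§3).

Part (a), which already gives the existence statement, is complete at the end of §4.

The two-stage strategy, the $p$-adic count of representations, the subgroup $\Sigma$ of Lemma 2 and its use with a compact core all come from [1]. Everything needed about them is proved below. Lemma 5 is a form of Fitting's lemma; profinite versions are due to C. Reid [10], and related iteration arguments appear in [4] and [2]. The count of representations in Lemma 7 is due to A. Reid and Wang [9]. The use of congruence subgroups to make mod $p$ homology large goes back to Lubotzky.

### Standard facts used

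Finitely generated groups with the same finite quotients have isomorphic profinite completions, and hence isomorphic abelianisations. If $U$ has finite index in a finitely generated residually finite group $\Lambda$, its closure $\overline U\le\widehat\Lambda$ has the same index and is the profinite completion of $U$ [11, §3.2]. Beyond this and elementary 3-manifold topology, part (a) uses the following.

- **(T1)** For a compact oriented 3-manifold $N$, the kernel of $H_1(\partial N;\mathbb Q)\to H_1(N;\mathbb Q)$ is Lagrangian for the intersection form ("half lives, half dies").
- **(T2)** An aspherical 3-manifold with finitely generated fundamental group has a compact core, that is, a compact 3-dimensional submanifold whose inclusion is a homotopy equivalence [12].
- **(N1)** The primes that split completely in a number field determine its Galois closure [7, Ch. VII, §13].
- **(N2)** A quaternion algebra over a number field is determined by its set of ramified places, which has even size. If the field has a complex place and narrow class number one, all maximal orders are conjugate [6, Chs. 6–7].

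Parts (b) and (c) use a few further classical results, stated where they are needed.

## 2. Two calculations in the Bianchi group

Put
$$s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad t=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad h=\begin{pmatrix}\omega&0\\0&\omega^2\end{pmatrix}.$$
The group $\langle h,t\rangle$ contains every upper unitriangular matrix over $O$. Since $O$ is Euclidean, $s,t,h$ generate $\mathrm{SL}_2(O)$. They satisfy
$$s^2=(st)^3=-1,\qquad shs^{-1}=h^{-1},\qquad h^3=(ht)^3=(h^{-1}t)^3=1. \tag{1}$$
We do not need to know that these relations give a presentation.

**Lemma 1.** *Every representation $\mathrm{SL}_2(O)\to\mathrm{SL}_2(\mathbb C)$ with infinite image is conjugate to the inclusion or to its complex conjugate.*

*Proof.* Let $S,T,H$ be the images of $s,t,h$. We have $T\ne1$, because $\langle s,h\rangle$ is finite. If one of $H$, $HT$, $H^{-1}T$ were trivial, then $T^3=1$ and $H\in\langle T\rangle$. The image modulo $\langle S^2\rangle$ would then be a quotient of the finite $(2,3,3)$ triangle group. So all three have order 3, and therefore trace $-1$.

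Conjugate so that $H=h$. The diagonal entries $a,d$ of $T$ satisfy
$$\omega a+\omega^2d=\omega^2a+\omega d=-1,$$
so $a=d=1$. As $\det T=1$, the matrix $T$ is unitriangular. After conjugating by a monomial matrix, $T=t$ and $H=h^{\pm1}$.

Since $S$ inverts $H$, it has the form $\begin{pmatrix}0&-1/\lambda\\ \lambda&0\end{pmatrix}$. The matrix $ST$ is not scalar and has cube $S^2=-1$, so its trace $\lambda$ equals 1. Thus $S=s$. ∎

Let $\Gamma(m)$ be the kernel of $\Gamma\to\mathrm{SL}_2(O/m)/\{\pm1\}$. Reduction modulo 2 is a surjection $\pi:\Gamma\to\mathrm{SL}_2(\mathbb F_4)$ onto a group of order 60.

**Lemma 2.** *For every subgroup $C<\mathrm{SL}_2(\mathbb F_4)$ of order 5, the group $\Sigma=\pi^{-1}(C)$ is torsion-free and has $b_1(\Sigma)=1$.*

*Proof.* A non-trivial torsion element of $\Gamma$ has trace $0$ or $\pm1$, and order 2 or 3. If it lay in $\Sigma$, it would lie in $\Gamma(2)$. But $\det(1+2X)=1$ gives $\operatorname{tr}(1+2X)=2-4\det X$. So $\Sigma$ is torsion-free.

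Next, $\Gamma(2)$ is the normal closure of $t^2$. (This amounts to Moore's presentation of $A_5$.) Indeed, in $\Gamma/\langle\!\langle t^2\rangle\!\rangle$ the subgroup $J=\langle h,t\rangle$ is a quotient of the $(2,3,3)$ triangle group, so $|J|\le12$. The relations $sts=tst$, $sh=h^{-1}s$ and $tht=h^{-1}th^{-1}$ show that the generators permute the cosets
$$J,\quad Js,\quad Jst,\quad Jsth,\quad Jsth^2 .$$
So this quotient has order at most 60, and it equals $\Gamma/\Gamma(2)$.

Thus $\Sigma$ has a finite-index subgroup generated by parabolics, and $H_1(\Sigma;\mathbb Q)$ is spanned by the homology of the cusps. The group $\Gamma$ has one cusp, because $O$ is a principal ideal domain. The image of $\langle h,t\rangle$ under $\pi$ has order 12, so $\Gamma=\Sigma\langle h,t\rangle$. Since $h$ and $t$ fix $\infty$, the group $\Sigma$ also has one cusp. By (T1), $b_1(\Sigma)=1$. ∎

## 3. Constructing the homomorphism

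Let $k$ be a number field of degree $n$, let $B$ be a quaternion algebra over $k$, and let $\mathcal O\subset B$ be a maximal order, in one of the following two cases. The second is needed only in §6.

1. $k=\mathbb Q(\omega)$, $B=M_2(k)$ and $\mathcal O=M_2(O)$.
2. $k=\mathbb Q(z)$ with $z^3=z+1$, the cubic field of discriminant $-23$. The algebra $B$ is ramified exactly at the real place and at the unique place with completion $\mathbb Q_5$.

In both cases 2 is inert in $k$, and $k$ has a complex place and narrow class number one. Write $B_p=B\otimes_{\mathbb Q}\mathbb Q_p$ and $\mathcal O_p=\mathcal O\otimes_{\mathbb Z}\mathbb Z_p$. A superscript 1 denotes the elements of reduced norm one. For $\Lambda\le\mathcal O^1$, the inclusion extends continuously to $r_p:\widehat\Lambda\to\mathcal O_p^1$.

**Proposition 3.** *Let $\Lambda\le\mathcal O^1$ be an infinite finitely generated group that spans $B$ over $\mathbb Q$. Suppose that it has at most $n$ conjugacy classes of representations in $\mathrm{SL}_2(\mathbb C)$ with infinite image. Let $D$ be finitely generated and residually finite, with $\widehat D=\widehat\Lambda$. Then there are a homomorphism $\rho:D\to\mathcal O^1$ and, for each prime $p$, a $\mathbb Q_p$-algebra automorphism $\theta_p$ of $B_p$, such that*
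$$\rho(\delta)=\theta_p(r_p(\delta))\qquad(\delta\in D). \tag{2}$$

*Proof.* **Step 1: the representations of $D$.** For any $p$, choose a field isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$. Since $B\otimes_{\mathbb Q}\overline{\mathbb Q}_p\cong M_2(\overline{\mathbb Q}_p)^n$, the map $r_p$ has $n$ two-dimensional components. On $\Lambda$ they are faithful, and they are pairwise non-conjugate because $\Lambda$ spans $B$. By density, their restrictions to $D$ have infinite image and are pairwise non-conjugate.

We claim that $D$ has no other representation with infinite image, up to conjugacy. Suppose it had $n+1$ pairwise non-conjugate ones. As $D$ is finitely generated, their matrix entries are integral over a ring $\mathbb Z[x_1,\dots,x_m,1/g]$, where the $x_i\in\mathbb C$ are algebraically independent and $g$ is a non-zero integer polynomial in them. Choose $a\in\mathbb Z^m$ with $g(a)\neq0$, a prime $p\nmid g(a)$, and algebraically independent elements $a_i'\in a_i+p\mathbb Z_p$. Extend $x_i\mapsto a_i'$ to an isomorphism $\mathbb C\to\overline{\mathbb Q}_p$.

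All the entries now lie in the ring of integers of a finite extension of $\mathbb Q_p$, so the representations extend continuously to $\widehat D$. By density, they restrict to $n+1$ pairwise non-conjugate representations of $\Lambda$ with infinite image. This is a contradiction.

**Step 2: a ring with an integral trace.** Let $\sigma_1,\dots,\sigma_n$ represent the $n$ classes. Let $\mathcal O'$ be the image of the group ring $\mathbb Z[D]$ in $M_2(\mathbb C)^n$ under $(\sigma_1,\dots,\sigma_n)$, and let $\tau:\mathcal O'\to\mathbb C$ be the sum of the $n$ traces.

By Step 1, for every $p$ the map $r_p$ induces a ring embedding $\mathcal O'\hookrightarrow\mathcal O_p$. Under it, $\tau$ becomes the reduced trace $B_p\to\mathbb Q_p$. The group $\mathrm{Aut}(\mathbb C)$ permutes the classes of the $\sigma_i$, so $\tau$ takes rational values. These values are $p$-integral for all $p$. Hence $\tau(\mathcal O')\subset\mathbb Z$.

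The $\mathbb Q_p$-span of $\mathcal O'$ in $B_p$ is closed, so it contains $\Lambda$ and equals $B_p$. Choose a basis $e_1,\dots,e_{4n}$ of $B_p$ inside $\mathcal O'$. The trace form of $B_p$ is non-degenerate, so $x\mapsto(\tau(xe_j))_j$ embeds $\mathcal O'$ in $\mathbb Z^{4n}$. Thus $\mathcal O'$ is free abelian of rank $4n$. For $B'=\mathcal O'\otimes\mathbb Q$, the maps $r_p$ therefore induce isomorphisms
$$B'\otimes\mathbb Q_p\cong B_p\qquad\text{for all }p. \tag{3}$$

**Step 3: identifying the algebra.** Since $B_2$ is simple, so is $B'$. By (3), it is a quaternion algebra over a field $k'$ of degree $n$ with $k'\otimes\mathbb Q_p\cong k\otimes\mathbb Q_p$ for all $p$. By (N1), $k$ and $k'$ have the same Galois closure. As $n\le3$, they are isomorphic.

Again by (3), $B'$ is ramified at no finite place in case 1. In case 2, its only ramified finite place is the one with completion $\mathbb Q_5$, and parity forces ramification at the real place. So $B'\cong B$ by (N2). The ring $\mathcal O'$ lies in a maximal order of $B'$, so by (N2) we may choose the isomorphism to carry $\mathcal O'$ into $\mathcal O$.

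Let $\rho$ be the composite $D\to\mathcal O'\to\mathcal O$. Comparing the isomorphism $B'\cong B$ with (3) gives $\theta_p$ satisfying (2). Equation (2) also shows that $\rho(\delta)$ has reduced norm one. ∎

By (2), the closure of $\rho(D)$ in $\mathcal O_p^1$ contains a copy of $\Lambda$. So if $\Lambda$ is not virtually solvable, neither is $\rho(D)$.

## 4. The Bianchi group is rigid

The first lemma is standard.

**Lemma 4.** *A finitely generated, torsion-free, non-abelian discrete subgroup $H<\mathrm{PSL}_2(\mathbb C)$ with $b_1(H)\le1$ has finite covolume.*

*Proof.* Let $N$ be a compact core of $M=\mathbb H^3/H$. If $\partial N$ is empty, then $M$ is closed, so assume it is not. Since $N$ is aspherical and not contractible, $\partial N$ contains no sphere. By (T1), $\partial N$ is a single torus and $b_1(N)=1$. Then $\chi(N)=0$, and so $H_2(M;\mathbb Q)=0$.

If the torus were compressible, $N$ would have a solid torus as a connected summand, and asphericity would force $H\cong\mathbb Z$. So $H$ contains $\mathbb Z^2$, and $M$ has a rank-two cusp. The cusp has finite volume. Its cross-section is rationally null-homologous, so the rest of $M$ is compact. ∎

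The next two lemmas are the heart of the proof.

**Lemma 5.** *Let $G$ be a finitely generated profinite group, and let $f:G\to G$ be a continuous endomorphism whose image has finite index $d$. If $f$ is not an automorphism, then $G$ has a closed normal subgroup $K\ne1$ all of whose finite continuous quotients have order dividing a power of $d$.*

*Proof.* Let $G_m$ be the intersection of the open subgroups of index at most $m$. It is open and normal, $f(G_m)\subset G_m$, and $G=\varprojlim G/G_m$. On the finite group $Q=G/G_m$, the kernel of $f$ has order $[Q:f(Q)]$, which divides $d$. So the kernel of every iterate of $f$ on $Q$ has order dividing a power of $d$.

On each $Q$, the sequence $f^{j!}$ is eventually constant and idempotent. It therefore converges to a continuous idempotent endomorphism $e$ of $G$. Put $K=\ker e$. The image of $K$ in each $Q$ has order dividing a power of $d$. If $K=1$, the idempotent $e$ is the identity. Then $f$ is bijective on each $Q$, and hence on $G$. ∎

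**Lemma 6.** *Let $\ell$ be a prime. If $K$ is a closed normal subgroup of $\widehat\Gamma$ whose finite continuous quotients all have order prime to $\ell$, then $K=1$.*

*Proof.* Let $x\in K$, and let $U_0$ be any finite-index normal subgroup of $\Gamma$. We show that $x\in\overline{U_0}$. Put $m=2[\Gamma:U_0]$ and $U=U_0\cap\Gamma(m)$. This group is torsion-free by Lemma 2. Choose $\gamma\in\Gamma\cap x\overline U$.

The group $K\cap\overline U$ contains $[K,\overline U]$, and it has trivial image in the pro-$\ell$ group $H_1(U;\mathbb Z)\otimes\mathbb Z_\ell$. So $x$ acts trivially on that group, and so does $\gamma$. Hence $\gamma$ acts trivially on $H_1(U;\mathbb Q)$.

Let $N$ be the compact manifold obtained by truncating the cusps of $\mathbb H^3/U$ equivariantly. The element $\gamma$ acts on $N$ with finite order and preserves orientation. Let $W$ be the kernel of $H_1(\partial N;\mathbb Q)\to H_1(N;\mathbb Q)$. Then $\gamma$ acts trivially on $H_1(\partial N;\mathbb Q)/W$. By (T1) this space is dual to $W$, so $\gamma$ acts trivially on $W$ too. Having finite order, it acts trivially on all of $H_1(\partial N;\mathbb Q)$.

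So $\gamma$ preserves every boundary torus and acts trivially on its homology. For the cusp at $\infty$, this says that some element of $\gamma U$ fixes $\infty$ and commutes with the translations in $U$. That element is itself a translation. The same applies at the cusp $0$. Thus $\gamma U$ contains elements
$$\begin{pmatrix}1&a\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad a,b\in O .$$
They are congruent up to sign modulo $m$, so $a\in mO$. The first is then an $m$-th power in $\Gamma$, and so lies in $U_0$. Hence $\gamma\in U_0$ and $x\in\overline{U_0}$. ∎

**Proof of Theorem (a).** Let $\Delta$ be finitely generated and residually finite, with $\widehat\Delta=\widehat\Gamma$.

*The homomorphism.* Put $\Lambda=\mathrm{SL}_2(O)$, so that $\widehat\Gamma=\widehat\Lambda/\{\pm1\}$. Let $D$ be the preimage of $\Delta$ in $\widehat\Lambda$. The map $\widehat D\to\widehat\Lambda$ is injective on $\{\pm1\}$ and is an isomorphism modulo $\{\pm1\}$, so it is an isomorphism. Lemma 1 and Proposition 3 give $\rho:D\to\mathrm{SL}_2(O)$. By (2), $\rho(-1)=-1$, so $\rho$ descends to $\rho:\Delta\to\Gamma$. Its image $L$ is not virtually solvable.

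*The image has finite index.* The group $\Lambda$ spans $M_2(O)$ over $\mathbb Z$, so $r_2(D)$ spans $\mathcal O_2$ over $\mathbb Z_2$. By (2), $\theta_2(\mathcal O_2)\subset\mathcal O_2$. Thus $\theta_2$ induces an endomorphism of the finite simple ring $M_2(\mathbb F_4)$, which must be an automorphism. Reducing (2) modulo 2 gives an automorphism $\alpha$ of $\mathrm{SL}_2(\mathbb F_4)$ such that
$$\pi(\rho(\delta))=\alpha(\widehat\pi(\delta))\qquad(\delta\in\Delta). \tag{4}$$

Take $C$ of order 5, and put $\Sigma=\pi^{-1}(C)$ and $\Sigma'=\pi^{-1}(\alpha^{-1}C)$. By (4), $\rho^{-1}(\Sigma)=\Delta\cap\overline{\Sigma'}$. This group has the same profinite completion as $\Sigma'$, so its first Betti number is 1 by Lemma 2. Its image $L\cap\Sigma$ therefore satisfies the hypotheses of Lemma 4. Hence $L$ has finite index in $\Gamma$.

*The homomorphism is bijective.* The map $\widehat\rho:\widehat\Gamma=\widehat\Delta\to\widehat\Gamma$ has image $\overline L$, of finite index $d=[\Gamma:L]$. Apply Lemma 5, and then Lemma 6 with any prime $\ell\nmid d$. They show that $\widehat\rho$ is an automorphism. So $d=1$ and $\rho$ is injective. ∎

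## 5. The lattices above the Bianchi group

**Proof of Theorem (b).** By Mostow–Prasad rigidity [8], $\mathrm{Aut}(\Gamma)$ is the normaliser of $\Gamma$ in $\mathrm{Isom}(\mathbb H^3)$. A matrix normalising $\mathrm{SL}_2(O)$ normalises its span $M_2(O)$. As $O$ is a principal ideal domain, such a matrix lies in $\mathbb C^\times\mathrm{GL}_2(O)$. Hence $\mathrm{Aut}(\Gamma)=\Gamma^*$. The group $\Gamma^*/\Gamma\cong(\mathbb Z/2)^2$ is generated by $j=\mathrm{diag}(-1,1)$ and complex conjugation $c$.

The relations (1) and the surjection $\Gamma\to\mathrm{PSL}_2(\mathbb F_3)$ show that $\Gamma^{\rm ab}\cong\mathbb Z/3$, generated by $t$. The element $j$ inverts $t$ and acts trivially on $\Gamma/\Gamma(2)$. The element $c$ fixes $t$ and acts on $\Gamma/\Gamma(2)$ by the Frobenius automorphism, which changes traces and so is not inner. The outer class of an automorphism of $\Gamma$ is therefore determined by the answers to two questions: is it trivial on $\Gamma^{\rm ab}$, and is it inner on $\Gamma/\Gamma(2)$?

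Now let $\Delta$ be finitely generated and residually finite with $\widehat\Delta=\widehat E$, and put $\Delta_0=\Delta\cap\overline\Gamma$. The proof of (a) gives an isomorphism $\rho:\Delta_0\to\Gamma$. By (4), it carries $\Delta_0\cap\overline{\Gamma(2)}$ onto $\Gamma(2)$. Conjugation on $\Delta_0$ extends $\rho$ to a homomorphism $\Phi:\Delta\to\mathrm{Aut}(\Gamma)=\Gamma^*$.

Suppose that $\delta\in\Delta$ and $\gamma\in E$ lie in the same coset of $\overline\Gamma$. Their actions on $\overline\Gamma^{\rm ab}$ and on $\overline\Gamma/\overline{\Gamma(2)}$ agree up to inner automorphisms. So $\Phi(\delta)$ and $\gamma$ give the same two answers, and $\Phi(\delta)\in\gamma\Gamma$. Thus $\Phi$ induces isomorphisms $\Delta_0\to\Gamma$ and $\Delta/\Delta_0\to E/\Gamma$. It is an isomorphism onto $E$. ∎

## 6. The Weeks manifold

We use the standard description of the Weeks manifold; see [3] and [6, §§4.8.3, 9.8.2], or the summary in [1, §5.4]. It is a closed orientable hyperbolic 3-manifold with fundamental group
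$$\Gamma_W=\langle a,b\mid ababa=ba^{-2}b,\ \ babab=ab^{-2}a\rangle .$$
This group is a normal subgroup of index 3 in $\mathcal O^1/\{\pm1\}$, with $\mathcal O$ as in case 2 of §3.

The abelianisation is $(\mathbb Z/5)^2$, so $H^1(\Gamma_W;\mathbb Z/2)=0$, and $H^2(\Gamma_W;\mathbb Z/2)=0$ by duality. Hence $\Gamma_W$ lifts uniquely to $\mathcal O^1$. We identify it with its lift, a normal subgroup of index 6.

**Lemma 7.** *The group $\Gamma_W$ has at most three conjugacy classes of representations in $\mathrm{SL}_2(\mathbb C)$ with infinite image, and it spans $B$ over $\mathbb Q$.*

*Proof.* In such a representation $a$ and $b$ do not commute, so the matrices $1,a,b$ are linearly independent. Let $x,y,z$ be the traces of $a,b,ab$. The Cayley–Hamilton theorem gives
$$ababa=(z^2-1)\,a+z\,b-yz,\qquad ba^{-2}b=-x\,a+(x^2y-xz-y)\,b+1 .$$
The first relation therefore gives $x=1-z^2$ and $yz=-1$. By symmetry, the second gives $y=1-z^2$. Hence $z^3=z+1$, and $z$ determines $x$ and $y$.

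A reducible representation has its traces in the quartic field $\mathbb Q(e^{2\pi i/5})$, which contains no root of this cubic. So the representation is irreducible, and $(x,y,z)$ determines it up to conjugacy.

The $\mathbb Q$-span of $\Gamma_W$ in $B$ contains $ab+(ab)^{-1}$, which is a root of the cubic in $k$. So the span is a non-commutative $k$-subalgebra of the division algebra $B$, and it equals $B$. ∎

We need two more classical theorems.

- **Weil's rigidity theorem** [13]. If $U$ is a uniform lattice in $\mathrm{SL}_2(\mathbb C)$, then $H^1(U;\mathfrak{sl}_2(\mathbb C))=0$.
- **Eichler's approximation theorem** [6, §7.7]. Since $k$ has a complex place, $\mathcal O^1$ is dense in $\prod_q\mathcal O_q^1$, where $q$ runs over the primes.

**Proof of Theorem (c).** Let $\Delta$ be finitely generated and residually finite, with $\widehat\Delta=\widehat{\Gamma_W}=G$. Lemma 7 and Proposition 3 give $\rho:\Delta\to\mathcal O^1$. Since $\Delta^{\rm ab}\cong(\mathbb Z/5)^2$, every homomorphism from $\Delta$ to a group of order 6 is trivial. So $L=\rho(\Delta)$ lies in $\Gamma_W$. By Lemma 4, it has finite index $d$.

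Put $f=\widehat\rho:G\to G$. If $d=1$, then $f$ is an automorphism by Lemma 5, and we are done. Suppose instead that a prime $p$ divides $d$. We shall obtain incompatible upper and lower bounds on the $p$-torsion in a cohomology group.

**Step 1: congruence quotients.** Let $R\subset\mathcal O$ be the $\mathbb Z$-span of $\Gamma_W$, and put $R_q=R\otimes\mathbb Z_q$. By (2) and continuity,
$$r_q\circ f=\theta_q\circ r_q\qquad\text{for all primes }q. \tag{5}$$
So $\theta_q(R_q)\subset R_q$. Equality holds, because $\theta_q$ preserves the trace form and hence has determinant $\pm1$.

Let $X_m$ be the image of $\Gamma_W$ in $(R/mR)^\times$. The maps $\theta_q$ induce an automorphism of $R/mR$. By (5), $f$ therefore induces an automorphism $\alpha$ of $X_m$, compatibly as $m$ varies. In particular, $L$ maps onto every $X_m$.

**Step 2: coefficients.** Let $B^0\subset B$ be the $k$-space of elements of reduced trace zero. The group $G$ acts by conjugation on $V_0=R_p\cap(B^0\otimes_{\mathbb Q}\mathbb Q_p)$. Put
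$$V=V_0\oplus\mathrm{Hom}_{\mathbb Z_p}(V_0,\mathbb Z_p),\qquad A=V\otimes_{\mathbb Z_p}\mathbb Q_p/\mathbb Z_p .$$
The module $V$ is self-dual; let $v>0$ be its rank. By (5), $\theta_p$ identifies $A$ with its pullback along $f$. For $U$ of finite index in $\Gamma_W$, put
$$T(U)=H^1(U;A)=H^1_{\rm cont}(\overline U;A).$$

At the complex place, $B^0\otimes_k\mathbb C=\mathfrak{sl}_2(\mathbb C)$, so Weil's theorem gives $H^1(U;B^0)=0$. The trace form makes $B^0$ self-dual. Hence $H^1(U;V\otimes\mathbb Q_p)=0$, and $H^2(U;V\otimes\mathbb Q_p)=0$ by Poincaré duality. The connecting map $T(U)\to H^2(U;V)$ is thus an isomorphism, and it commutes with restriction.

In particular $T(U)$ is finite, being a finitely generated torsion $\mathbb Z_p$-module. Poincaré duality pairs $H^1(U;A)$ perfectly with $H^2(U;V)$, so it gives a perfect pairing
$$T(U)\times T(U)\to\mathbb Q_p/\mathbb Z_p .$$
By the projection formula, restriction and corestriction are adjoint for these pairings.

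**Step 3: a lower bound.** Fix $N\ge1$. By Eichler's theorem, the closure of $\Gamma_W$ in $\prod_q\mathcal O_q^1$ is open. So for all but finitely many $q$ it contains the factor $\mathcal O_q^1\supset\mathrm{SL}_2(\mathbb Z_q)$, and $R_q=\mathcal O_q$. Choose $N$ such primes $q_i\equiv1\pmod p$, and put $m=pq_1\cdots q_N$. The kernel of $X_m\to X_p$ contains $\prod_i\mathrm{SL}_2(\mathbb F_{q_i})$, so it has subgroups $S\cong(\mathbb Z/p)^N$.

Among all such subgroups $S$ of this kernel, choose one whose preimage $U\le\Gamma_W$ has $|T(U)|$ as large as possible. The group $U$ acts trivially on $A[p]\cong(\mathbb Z/p)^v$ and maps onto $S$, so $|H^1(U;A[p])|\ge p^{vN}$. The kernel of $H^1(U;A[p])\to T(U)[p]$ is $A^U/pA^U$, which has order at most $p^v$. Therefore
$$|T(U)[p]|\ge p^{v(N-1)}. \tag{6}$$

**Step 4: an upper bound.** Put $U'=U\cap L$. It has index $d$ in $U$, because $L$ maps onto $X_m$. Let $U''\le\Gamma_W$ be the preimage of $\alpha^{-1}(S)$. Then $f$ maps $\overline{U''}$ onto $\overline{U'}$. Inflation is injective on $H^1$, so by the choice of $S$,
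$$|T(U')|\le|T(U'')|\le|T(U)|. \tag{7}$$

Consider $\mathrm{res}:T(U)\to T(U')$ and $\mathrm{cor}:T(U')\to T(U)$. Their composite is multiplication by $d$. A class in $\ker\mathrm{res}$ is represented by a cocycle that vanishes on $U'$, and such a cocycle is a function on the $d$ cosets $U/U'$. So $\ker\mathrm{res}$ is a subquotient of $A^d\cong(\mathbb Q_p/\mathbb Z_p)^{vd}$. It is killed by $d$, so its order is at most $d^{vd}$. By (7) and adjointness,
$$|\ker\mathrm{cor}|\le|\operatorname{coker}\mathrm{cor}|=|\ker\mathrm{res}|\le d^{vd}.$$
Since $p$ divides $d$, it follows that
$$|T(U)[p]|\le|\ker(\mathrm{cor}\circ\mathrm{res})|\le d^{2vd}.$$
This bound does not depend on $N$, so it contradicts (6) for large $N$. Hence $d=1$ and $\Delta\cong\Gamma_W$. ∎

## References

1. M. R. Bridson, D. B. McReynolds, A. W. Reid and R. Spitler, *Absolute profinite rigidity and hyperbolic geometry*, Ann. of Math. 192 (2020), 679–719. arXiv:1811.04394.
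2. M. R. Bridson and A. W. Reid, *Profinite rigidity, Kleinian groups, and the cofinite Hopf property*, Michigan Math. J. 72 (2022), 25–49. arXiv:2107.14696.
3. T. Chinburg, E. Friedman, K. N. Jones and A. W. Reid, *The arithmetic hyperbolic 3-manifold of smallest volume*, Ann. Scuola Norm. Sup. Pisa (4) 30 (2001), 1–40.
4. R. Hirshon, *Some properties of endomorphisms in residually finite groups*, J. Austral. Math. Soc. Ser. A 24 (1977), 117–120.
5. Y. Liu, *Finite-volume hyperbolic 3-manifolds are almost determined by their finite quotient groups*, Invent. Math. 231 (2023), 741–804.
6. C. Maclachlan and A. W. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Graduate Texts in Mathematics 219, Springer, 2003.
7. J. Neukirch, *Algebraic Number Theory*, Springer, 1999.
8. G. Prasad, *Strong rigidity of Q-rank 1 lattices*, Invent. Math. 21 (1973), 255–286.
9. A. W. Reid and S. Wang, *Non-Haken 3-manifolds are not large with respect to mappings of non-zero degree*, Comm. Anal. Geom. 7 (1999), 105–132.
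10. C. D. Reid, *On endomorphisms of profinite groups*, arXiv:1112.3916.
11. L. Ribes and P. Zalesskii, *Profinite Groups*, Springer, 2000.
12. G. P. Scott, *Compact submanifolds of 3-manifolds*, J. London Math. Soc. 7 (1973), 246–250.
13. A. Weil, *On discrete subgroups of Lie groups II*, Ann. of Math. 75 (1962), 578–602; and *Remarks on the cohomology of groups*, Ann. of Math. 80 (1964), 149–157.
14. X. Xu, *Profinite rigidity in lattices of* $\mathrm{PSL}(2,\mathbb C)$, arXiv:2608.07350.
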